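\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Wave maps near the threshold]{Sharp bounds for equivariant wave maps\\ near the two-bubble threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degree zero $k$-equivariant wave maps from $\R^{1+2}$ to $\mathbb S^2$ scatter if their energy is less than twice that of the harmonic map. We determine how the bounds in this theorem degenerate as the energy gap $\eps$ tends to zero. The largest scattering size is asymptotic to an explicit multiple of $\eps^{-1/2}$ if $k\geq2$, and of $(|\log\eps|/\eps)^{1/2}$ if $k=1$. We characterize the solutions that saturate this law. We also prove that the $\dot H^2\times\dot H^1$ norm of a solution grows at most by a factor $C\eps^{-1/k}$. This is optimal for $k\geq3$, and optimal up to a logarithm for $k=2$.
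\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the energy-critical equation
\begin{equation}\label{WM}
\psi_{tt}-\psi_{rr}-\tfrac1r\psi_r+k^2\,\frac{\sin2\psi}{2r^2}=0,\qquad (t,r)\in\R\times(0,\infty),
\end{equation}
where $k\geq1$ is an integer. It describes the wave maps $\R^{1+2}\to\mathbb S^2$ that take the form $(\sin\psi\cos k\vartheta,\sin\psi\sin k\vartheta,\cos\psi)$ in polar coordinates $(r,\vartheta)$. We write $\vec\psi=(\psi,\psi_t)$. The flow conserves the energy
\[
E(\vec\psi)=\tfrac12\int_0^\infty\Bigl(\psi_t^2+\psi_r^2+k^2\frac{\sin^2\psi}{r^2}\Bigr)r\,dr.
\]
We work with maps of degree zero, that is, with finite energy data for which $\psi$ vanishes at $r=0$ and $r=\infty$. These data form the space $\HH=H\times L^2(r\,dr)$, where
\[
\|g\|_H^2=\int_0^\infty\Bigl(g_r^2+k^2\frac{g^2}{r^2}\Bigr)r\,dr.
\]

Up to symmetries, the only nonconstant static solution of finite energy is the \emph{harmonic map}
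\[
Q(r)=2\arctan r^k,\qtq{which satisfies} rQ_r=k\sin Q\qtq{and}E(Q,0)=2k.
\]
It does not have degree zero. The threshold in $\HH$ is instead set by the \emph{two-bubble} configurations
\[
\Phi_{\lambda,\mu}=Q_\lambda-Q_\mu,\qquad Q_\lambda(r)=Q(r/\lambda),\qquad \lambda\ll\mu,
\]
whose energy tends to $4k$ as $\lambda/\mu\to0$.

Dispersion is measured by the \emph{scattering size}
\[
S_I(\psi)=\int_I N(\psi(t))\,dt,\qtq{where} N(g)=\Bigl(\int_0^\infty g^6\,\frac{dr}{r^3}\Bigr)^{\frac12}.
\]
Up to a constant, this is the cube of the usual Strichartz norm $\|\psi/r\|_{L^3_tL^6_x(I\times\R^4)}$. A solution exists for all positive times and scatters to a linear wave exactly when its scattering size forward in time is finite.

\begin{theorem}[Dynamics below the threshold, \cite{CKLS,JL1}]\label{T:below}
Every solution to \eqref{WM} with data in $\HH$ and $E(\vec\psi)<4k$ is global and satisfies $S_\R(\psi)<\infty$.
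\end{theorem}

This theorem is due to C\^ote, Kenig, Lawrie, and Schlag \cite{CKLS}, following C\^ote, Kenig, and Merle \cite{CKM}; see \cite{JL1} for the statement with general $k$. For wave maps without symmetry, see \cite{ST,LO}. The threshold energy itself was treated by Jendrej and Lawrie \cite{JL1} for $k\geq2$ and by Rodriguez \cite{Ro} for $k=1$. We use the following part of their results.

\begin{theorem}[Dynamics at the threshold, \cite{JL1,Ro}]\label{T:at}
Every solution to \eqref{WM} with data in $\HH$ and $E(\vec\psi)=4k$ is global and scatters in at least one time direction.
\end{theorem}

In the other direction such a solution either scatters or converges to a two-bubble with $\lambda/\mu\to0$, and the second case does occur \cite{Je,Ro}. At higher energies, soliton resolution is known \cite{DKMM,JL2}.

Theorem~\ref{T:below} is proved by contradiction. It gives no estimate for
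\[
\mathcal I(\eps)=\sup\{S_\R(\psi):\ \vec\psi(0)\in\HH,\ E(\vec\psi)\leq4k-\eps\},
\]
which must diverge as $\eps\to0$. The problem of finding the rate of divergence of such a quantity was introduced by Duyckaerts and Merle \cite{DM}. They solved it for the focusing energy-critical wave equation and its radial Schr\"odinger analogue in dimensions $3$, $4$, and $5$. In those problems the threshold is a stationary solution with an unstable eigenvalue, and the rate is $|\log\eps|$. For \eqref{WM} there is neither a stationary solution at the threshold nor an unstable eigenvalue, and to our knowledge no rate has been obtained.

Our main result gives the exact asymptotics in every equivariance class. For $0<x<1$, let
\[
K(x)=\begin{cases}2\pi/\sin(\pi/k)& k\geq2,\\ 2|\log x|& k=1.\end{cases}
\]

\begin{theorem}[Scattering size near the threshold]\label{T:main}
Let $k\geq1$. As $\eps\to0^+$,
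\begin{equation}\label{law}
\mathcal I(\eps)=(1+o(1))\,\frac{\pi N(Q)}{k}\sqrt{\frac{2K(\eps)}{\eps}}.
\end{equation}

Moreover, let $\eps_n\to0^+$ and let $\psi_n$ be solutions in $\HH$ with $E(\vec\psi_n)\leq4k-\eps_n$. Then $S_\R(\psi_n)/\mathcal I(\eps_n)\to1$ if and only if there are times $t_n$, signs $\iota_n$, and scales $\lambda_n,\mu_n$ such that
\begin{equation}\label{extremal}
\|\iota_n\vec\psi_n(t_n)-(\Phi_{\lambda_n,\mu_n},0)\|_{\HH}=o(\sqrt{\eps_n})\qtq{and}\frac{8k(\lambda_n/\mu_n)^k}{\eps_n}\to1.
\end{equation}
\end{theorem}

Our second result concerns regularity. Let $\LL=-\partial_r^2-\frac1r\partial_r+\frac{k^2}{r^2}$ and
\[
\|\vec\psi\|_{\HH^2}=\|\LL\psi\|_{L^2(r\,dr)}+\|\psi_t\|_H.
\]
Up to a constant, this is the $\dot H^2\times\dot H^1(\R^2)$ norm of $e^{ik\vartheta}\vec\psi$. We call a solution \emph{regular} if its data lie in $\HH\cap\HH^2$. Define
\[
\mathcal A(\eps)=\sup\frac{\|\vec\psi(t)\|_{\HH^2}}{\|\vec\psi(t')\|_{\HH^2}},
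\]
where the supremum runs over $t,t'\in\R$ and all nonzero regular solutions with $E(\vec\psi)\leq4k-\eps$. The standard persistence argument only bounds $\mathcal A(\eps)$ by an exponential of $\mathcal I(\eps)$. The true growth is much slower.

\begin{theorem}[Regularity near the threshold]\label{T:reg}
For every $k\geq1$ and $0<\eps\leq\frac12$,
\[
\mathcal A(\eps)\lesssim\eps^{-\frac1k}.
\]
Conversely, $\mathcal A(\eps)\gtrsim\eps^{-\frac1k}$ if $k\geq3$, and $\mathcal A(\eps)\gtrsim\eps^{-\frac12}|\log\eps|^{-1}$ if $k=2$.
\end{theorem}

We do not prove a matching lower bound for $\mathcal A$ when $k=1$. One step of the proofs uses compactness, so the constant in the upper bound of Theorem~\ref{T:reg} and the $o(1)$ in \eqref{law} are not effective.

Several ingredients come from earlier work. The use of a threshold classification to localize the problem goes back to \cite{DM}. The static modulation theory, the corrected momentum $b$, and the corrected scale $\zeta$ follow Jendrej and Lawrie \cite{JL1}, whose virial correction builds on \cite{RS,Je}. The truncation at the radius $\sqrt{\lambda\mu}$, which is needed when $k=1$, is due to Rodriguez \cite{Ro}. Those papers treat solutions with energy exactly $4k$. We need to keep track of the energy gap, so we prove the modulation estimates in full, for all $k$ at once.

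\subsection{Outline of the proofs}

In Section~\ref{S:one} we show that each solution below the threshold has a single \emph{collision interval} $J$. On $J$ the solution is close to a two-bubble, and outside $J$ its scattering size is bounded independently of $\eps$. If this failed, we could extract a threshold solution that scatters in neither direction, which Theorem~\ref{T:at} forbids.

In Section~\ref{S:mod} we introduce the scales $\lambda(t)\ll\mu(t)$ on $J$. We show that $S_J(\psi)$ equals $N(Q)\int_J dt/\lambda$ to leading order.

In Section~\ref{S:virial} we combine a modulated virial estimate with conservation of energy. Up to factors close to one, the result is the Riccati inequality
\begin{equation}\label{riccati-intro}
\lambda b'\geq k\Bigl(\eps+\frac{b^2}{2K(\eps)}\Bigr).
\end{equation}
A modulation law of the same shape appears for the mass-critical Schr\"odinger equation in \cite{MRS}. Integrating \eqref{riccati-intro} bounds $\int_Jdt/\lambda$ with the sharp constant. For the lower bound, we use the energy to limit the speed at which the inner bubble can expand. This proves Theorem~\ref{T:main} in Section~\ref{S:proof}.

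Theorem~\ref{T:reg} is proved in Section~\ref{S:reg}. We estimate the energy of the linearized wave $\psi_t$ on successive time steps of length $\lambda$. Each step costs a power of $\lambda/\mu$ greater than $k/2$, and the virial estimate makes these costs summable.

\section{Notation and useful lemmas}

\subsection{Notation}
Constants may always depend on $k$. Any further dependence in $\lesssim$ is shown by a subscript, and $X\sim Y$ means $X\lesssim Y\lesssim X$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(r\,dr)$. We often use the variable $s=\log r$, so that $\partial_s=r\partial_r$ and $ds=dr/r$. Then
\[
\|g\|_H^2=\int(g_s^2+k^2g^2)\,ds\qtq{and}\|g\|_{L^\infty}\lesssim\|g\|_H.
\]
With $f(\psi)=\frac12\sin2\psi$, equation \eqref{WM} reads $r^2\psi_{tt}=\psi_{ss}-k^2f(\psi)$.

We set $\|\psi\|_{X(I)}=S_I(\psi)^{1/3}$. Both $N^{1/3}$ and $\|\cdot\|_{X(I)}$ are norms, $N(Q_\lambda)=N(Q)/\lambda<\infty$, and H\"older's inequality gives
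\begin{equation}\label{holder}
\|r^{-2}g_1g_2g_3\|_{L^1_tL^2(I)}\leq\|g_1\|_{X(I)}\|g_2\|_{X(I)}\|g_3\|_{X(I)}.
\end{equation}
Proximity to a two-bubble is measured by the Lipschitz function
\[
\dd(\vec\psi)=\inf\bigl\{\|\iota\vec\psi-(\Phi_{\lambda,\mu},0)\|_{\HH}+(\lambda/\mu)^{\frac k2}:\ \iota=\pm1,\ \lambda,\mu>0\bigr\}.
\]
Once $\lambda$ and $\mu$ are given, we abbreviate $\Phi=\Phi_{\lambda,\mu}$ and $\nu=\lambda/\mu$.

\subsection{Variational tools}
The two lemmas in this subsection are known (see \cite{JL1,Ro}). We include the short proofs.

\begin{lemma}\label{L:var}
Let $\vec\psi\in\HH$ and $E(\vec\psi)\leq4k$. Then $|\psi|<\pi$. If $E(\vec\psi)\leq2k$, then $\|\vec\psi\|_\HH^2\lesssim E(\vec\psi)$. If $\dd(\vec\psi)\geq\delta>0$, then $\|\vec\psi\|_\HH\lesssim_\delta1$.
\end{lemma}

\begin{proof}
For any $r_0>0$, completing the square yields
\begin{equation}\label{bog}
\begin{aligned}
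E(\vec\psi)&=2k(1-\cos\psi(r_0))+\tfrac12\|\psi_t\|^2\\
&\quad+\tfrac12\int_{r<r_0}(\psi_s-k\sin\psi)^2\,ds+\tfrac12\int_{r>r_0}(\psi_s+k\sin\psi)^2\,ds.
\end{aligned}
\end{equation}
If $|\psi(r_0)|=\pi$, both integrals vanish and $\psi\equiv\pm\pi$, which is impossible. If $E\leq2k$, then $|\psi|\leq\pi/2$, so $|\psi|\sim|\sin\psi|$. This proves the first two claims.

For the last claim, suppose $E(\vec\psi_n)\leq4k$ and $\|\vec\psi_n\|_\HH\to\infty$. We show that $\dd(\vec\psi_n)\to0$. We must have $\max|\psi_n|\to\pi$, so after a change of sign $\psi_n(r_n)\to\pi$ for some $r_n$. With $r_0=r_n$, the last three terms in \eqref{bog} tend to zero.

Choose $\lambda_n<r_n<\mu_n$ with $\psi_n(\lambda_n)=\psi_n(\mu_n)=\pi/2$. Recall that $Q_s=k\sin Q$, $Q(1)=\pi/2$, and $Q<\pi$. Gronwall's inequality then gives $r_n/\lambda_n\to\infty$ and $\psi_n(\lambda_n\cdot)\to Q$ in $H^1_{\rm loc}(0,\infty)$. In the same way, $\mu_n/r_n\to\infty$ and $\psi_n(\mu_n\cdot)\to\pi-Q$.

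Thus, for large $L$ and $n$, the intervals $[\lambda_n/L,L\lambda_n]$ and $[\mu_n/L,L\mu_n]$ carry all but an arbitrarily small part of the energy. The energy controls the variation of $\cos\psi_n$. On the three complementary intervals, $\psi_n$ therefore stays near $0$, $\pi$, and $0$, and its difference from these constants is small in the $H$ norm. The same holds for $\Phi_{\lambda_n,\mu_n}$. Hence $\psi_n-\Phi_{\lambda_n,\mu_n}\to0$ in $H$.
\end{proof}

The interaction between the two bubbles is described by
\[
F:=f(\Phi)-f(Q_\lambda)+f(Q_\mu)=2\sin Q_\lambda\sin Q_\mu\sin\Phi,
\]
which satisfies $-\Phi_{ss}+k^2f(\Phi)=k^2F$. Since $\sin Q\leq2\min\{r^k,r^{-k}\}$, we have
\begin{equation}\label{product}
\sin Q_\lambda\sin Q_\mu\leq4\nu^k\min\{1,(r/\lambda)^{2k},(\mu/r)^{2k}\}.
\end{equation}

\begin{lemma}\label{L:inter}
As $\nu\to0$,
\begin{gather}
\|F\|_{L^2(ds)}+\lambda\|r^{-2}F\|\lesssim\nu^k,\label{Fsize}\\
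k^2\int F\,\partial_sQ_\lambda\,ds=(8k^2+o(1))\nu^k,\label{force}\\
E(\Phi,0)=4k-(8k+o(1))\nu^k.\label{Einter}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{Fsize} follows from \eqref{product} and $|\sin\Phi|\leq\sin Q_\lambda+\sin Q_\mu$. For \eqref{force}, rescale to $\lambda=1$. Then $\nu^{-k}F$ is bounded by $8$ and converges pointwise to $4r^k\sin^2Q$. By dominated convergence,
\[
\nu^{-k}k^2\int FQ_s\,ds\to4k^3\int r^k\sin^3Q\,ds=16k^2\int_0^\infty\frac{y\,dy}{(1+y)^3}=8k^2.
\]
Finally, the left side of \eqref{force} equals $-\lambda\partial_\lambda E(\Phi,0)$, and $E(\Phi,0)\to4k$ as $\nu\to0$. Integration in $\lambda$ gives \eqref{Einter}.
\end{proof}

\subsection{Local theory}
We may write \eqref{WM} as
\[
(\partial_t^2+\LL)\psi=R(\psi),\qquad R(\psi)=k^2r^{-2}(\psi-f(\psi)),
\]
where $|R(u+h)-R(u)|\lesssim r^{-2}(u^2+h^2)|h|$. Division by $r$ turns $\LL$ into the radial operator $-\Delta+(k^2-1)r^{-2}$ on $\R^4$. The Strichartz estimates of \cite{PST} thus give, for $t_0\in I$,
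\begin{equation}\label{strichartz}
\|\vec h\|_{L^\infty_t\HH(I)}+\|h\|_{X(I)}\lesssim\|\vec h(t_0)\|_\HH+\|(\partial_t^2+\LL)h\|_{L^1_tL^2(I)}.
\end{equation}

The usual local theory follows from \eqref{holder} and \eqref{strichartz}; see \cite{CKM,JL1}. Solutions belong to $C(I;\HH)\cap X(I)$ on compact subintervals $I$ of their lifespan. For a regular solution, taking difference quotients in time shows that the same is true of $\phi=\psi_t$, and
\begin{equation}\label{linearized}
(\partial_t^2+\LL)\phi=2k^2r^{-2}\sin^2\psi\;\phi.
\end{equation}

\begin{lemma}[Stability]\label{L:stab}
Let $I\ni t_0$ be a compact interval and let $\|u\|_{X(I)}\leq M$. Suppose $\vec h\in C(I;\HH)$, $h\in X(I)$, and
\[
|(\partial_t^2+\LL)h|\lesssim r^{-2}(u^2+h^2)|h|+|e|.
\]
If $\gamma:=\|\vec h(t_0)\|_\HH+\|e\|_{L^1_tL^2(I)}$ is small enough in terms of $M$, then
\[
\|\vec h\|_{L^\infty_t\HH(I)}+\|h\|_{X(I)}\lesssim_M\gamma.
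\]
If the term $h^2$ is absent, no smallness of $\gamma$ is needed.
\end{lemma}

\begin{proof}
Divide $I$ into $O(1+M^3)$ intervals on which the $X$ norm of $u$ is small. On each of them in turn, apply \eqref{strichartz}, \eqref{holder}, and a continuity argument.
\end{proof}

\subsection{Concentration-compactness}
We use the profile decomposition of Bahouri and G\'erard \cite{BG}, as adapted to \eqref{WM} in \cite{CKLS,JL1,JL2}. For $\vec v=(v_0,v_1)$, write $\vec v_\lambda=(v_0(\cdot/\lambda),\lambda^{-1}v_1(\cdot/\lambda))$.

\begin{lemma}[Profile decomposition, \cite{BG,CKLS,JL1,JL2}]\label{L:profile}
Let $\psi_n$ be global solutions to \eqref{WM} with $\vec\psi_n(0)$ bounded in $\HH$. Along a subsequence there are solutions $\varphi^j$ to \eqref{WM} in $\HH$, scales $\lambda_n^j$, and times $t_n^j$ with the following properties.
\begin{itemize}
\item[(i)] For each $j$, either $t_n^j\equiv0$, or $t_n^j\to\pm\infty$ and $\varphi^j$ scatters in that time direction.
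\item[(ii)] For each $m$, the remainder $\vec w_n^m=\vec\psi_n(0)-\sum_{j\leq m}\vec\varphi^j(t_n^j)_{\lambda_n^j}$ satisfies
\[
E(\vec\psi_n)=\sum_{j\leq m}E(\vec\varphi^j)+E(\vec w_n^m)+o(1)\qtq{as}n\to\infty.
\]
\item[(iii)] If every $\varphi^j$ is global with $S_\R(\varphi^j)<\infty$, then $\limsup_nS_\R(\psi_n)<\infty$.
\end{itemize}
\end{lemma}

\section{Reduction to a single collision}\label{S:one}

This section contains our only use of Theorem~\ref{T:at}.

\begin{proposition}\label{P:one}
For each $\delta>0$ there is $C_\delta$ with the following property. For every solution $\psi$ in $\HH$ with $E(\vec\psi)<4k$, there is a compact interval $J$, possibly empty, such that
\[
\dd(\vec\psi(t))\leq\delta\ \text{ for }t\in J\qtq{and}S_{\R\setminus J}(\psi)\leq C_\delta.
\]
\end{proposition}

\begin{proof}
We claim that there is $M=M(\delta)$ such that, for all such solutions,
\begin{equation}\label{one-sided}
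\dd(\vec\psi(t))\geq\delta\implies\min\{S_{(-\infty,t]}(\psi),S_{[t,\infty)}(\psi)\}<M.
\end{equation}
Suppose not. After time translations, we find solutions $\psi_n$ with energy below $4k$ and $\dd(\vec\psi_n(0))\geq\delta$, for which both $S_{(-\infty,0]}(\psi_n)$ and $S_{[0,\infty)}(\psi_n)$ tend to infinity. The data are bounded in $\HH$ by Lemma~\ref{L:var}, so Lemma~\ref{L:profile} applies.

By (iii) and Theorem~\ref{T:below}, some profile $\varphi^m$ has energy at least $4k$. By (ii), its energy equals $4k$, all other profiles vanish, and $E(\vec w_n^m)\to0$. Lemma~\ref{L:var} gives $\vec w^m_n\to0$ in $\HH$. After rescaling $\psi_n$, we have
\[
\|\vec\psi_n(0)-\vec\varphi^m(t_n^m)\|_\HH\to0.
\]
One of the sequences $S_{[t_n^m,\infty)}(\varphi^m)$ and $S_{(-\infty,t_n^m]}(\varphi^m)$ is well defined and bounded. This follows from (i) if $t_n^m\to\pm\infty$, and from Theorem~\ref{T:at} if $t_n^m\equiv0$. Lemma~\ref{L:stab} then bounds the scattering size of $\psi_n$ in that direction. This contradiction proves \eqref{one-sided}.

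Let $J$ be the set of times at which both quantities in \eqref{one-sided} are at least $M$. They are continuous and monotone in $t$, and their sum is the finite number $S_\R(\psi)$. So $J$ is a compact interval and $S_{\R\setminus J}(\psi)\leq2M$. By \eqref{one-sided}, $\dd<\delta$ on $J$.
\end{proof}

\section{Modulation analysis}\label{S:mod}

In this section and the next, $\psi$ is a regular solution and $J$ is a compact interval such that
\begin{equation}\label{setting}
E(\vec\psi)\leq4k-\eps\qtq{and}\dd(\vec\psi(t))\leq\delta\leq\delta_0\ \text{ for }t\in J.
\end{equation}
Here $\eps>0$, and $\delta_0$ is a small constant depending only on $k$. The symbol $o(1)$ denotes a quantity that tends to zero with $\nu$, uniformly in $\psi$, $\eps$, and $t$.

Fix $Z\in C_c^\infty(0,\infty)$ with $\int ZQ_s\,ds=1$, and set $Z_\lambda=Z(\cdot/\lambda)$.

\begin{lemma}\label{L:mod}
After replacing $\psi$ by $-\psi$ if necessary, there are positive $\lambda,\mu\in C^1(J)$ such that $g=\psi-\Phi_{\lambda,\mu}$ satisfies
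\begin{equation}\label{ortho}
\int gZ_\lambda\,ds=\int gZ_\mu\,ds=0.
\end{equation}
For some $c>0$, the following estimates hold on $J$:
\begin{gather}
\eps+\tfrac12\|\psi_t\|^2+c\|g\|_H^2\leq(8k+o(1))\nu^k,\qquad \nu^{\frac k2}\sim\dd(\vec\psi),\label{energy}\\
|\lambda'|+|\mu'|\lesssim\nu^{\frac k2}.\label{speeds}
\end{gather}
Furthermore, if $\|\psi(t)-\Phi_{\lambda_1,\mu_1}\|_H+(\lambda_1/\mu_1)^{k/2}\leq2\delta_0$, then
\begin{equation}\label{compare}
\bigl|\log\tfrac{\lambda(t)}{\lambda_1}\bigr|+\bigl|\log\tfrac{\mu(t)}{\mu_1}\bigr|\lesssim\|\psi(t)-\Phi_{\lambda_1,\mu_1}\|_H.
\end{equation}
\end{lemma}

\begin{proof}
The two-bubbles of opposite signs are a fixed distance apart in $H$, so the sign is constant on $J$. Consider the two integrals in \eqref{ortho} as functions of $(\log\lambda,\log\mu)$. Their Jacobian is $\operatorname{diag}(1,-1)+O(\|g\|_H+\nu^k)$, and their second derivatives are bounded. The implicit function theorem gives a locally unique solution of \eqref{ortho} near each pair $(\lambda_1,\mu_1)$ as in the statement, and this solution obeys \eqref{compare}. Two such pairs have close logarithms, because the corresponding two-bubbles are close in $H$. They therefore give the same solution, which is $C^1$ in $t$. In particular, $\|g\|_H+\nu^{k/2}\lesssim\dd(\vec\psi)$.

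Next we expand the energy:
\[
E(\vec\psi)=E(\Phi,0)+\tfrac12\|\psi_t\|^2+k^2\int Fg\,ds+\tfrac12\int(g_s^2+k^2\cos(2\Phi)g^2)\,ds+O(\|g\|_H^3).
\]
The operator $-\partial_s^2+k^2\cos2Q$ on $L^2(ds)$ has essential spectrum $[k^2,\infty)$ and annihilates the positive function $Q_s$. Its quadratic form is thus nonnegative, and it controls $\|g\|_H^2$ when $\int gZ\,ds=0$.

To pass to two bubbles, take a partition $\chi_1^2+\chi_2^2=1$ that changes from $\chi_1=1$ to $\chi_2=1$ over the middle third of $[\log\lambda,\log\mu]$, with $|\partial_s\chi_i|\lesssim|\log\nu|^{-1}$. On the supports of $\chi_1$ and $\chi_2$, the function $\cos2\Phi$ is within $o(1)$ of $\cos2Q_\lambda$ and $\cos2Q_\mu$, respectively. Applying the one-bubble bound to $\chi_1g$ and $\chi_2g$, we see that the quadratic term above is $\gtrsim\|g\|_H^2$.

By \eqref{Fsize}, the linear term is $O(\nu^k\|g\|_H)$. It is absorbed at the cost of $O(\nu^{2k})$. Now \eqref{Einter} gives the first estimate in \eqref{energy}, and with it $\dd(\vec\psi)\lesssim\nu^{k/2}$.

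Finally, we differentiate \eqref{ortho} using
\begin{equation}\label{gt}
g_t=\psi_t+\tfrac{\lambda'}\lambda\partial_sQ_\lambda-\tfrac{\mu'}\mu\partial_sQ_\mu.
\end{equation}
We have $|\int\psi_tZ_\lambda\,ds|\lesssim\|\psi_t\|/\lambda$, and similarly for $\mu$. The off-diagonal coefficients $\int Z_\lambda\partial_sQ_\mu\,ds$ and $\int Z_\mu\partial_sQ_\lambda\,ds$ are $O(\nu^k)$. Hence
\[
|\lambda'|\lesssim\|\psi_t\|+\nu^{k+1}|\mu'|\qtq{and}|\mu'|\lesssim\|\psi_t\|+\nu^{k-1}|\lambda'|,
\]
which implies \eqref{speeds}.
\end{proof}

A \emph{step} is an interval $I=[t_0,t_1]\subset J$ with $t_1-t_0\leq\lambda(t_0)$. The step is \emph{full} if equality holds. Every compact subinterval of $J$ is the union of finitely many consecutive full steps and one final step.

\begin{lemma}\label{L:step}
On a step $I=[t_0,t_1]$, the ratios $\lambda(t)/\lambda(t_0)$ and $\mu(t)/\mu(t_0)$ equal $1+O(\nu(t_0)^{k/2})$. With $\Phi_0=\Phi_{\lambda(t_0),\mu(t_0)}$, we have
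\begin{equation}\label{step}
\|\psi-\Phi_0\|_{X(I)}\lesssim\nu(t_0)^{\frac k2}\qtq{and}\|\psi\|_{X(I)}\lesssim1.
\end{equation}
Consequently,
\begin{equation}\label{S-lambda}
S_J(\psi)=(1+\omega)N(Q)\int_J\frac{dt}{\lambda}+O(1),
\end{equation}
where $|\omega|\leq\frac12$, and $\omega\to0$ uniformly as $\sup_J\nu\to0$.
\end{lemma}

\begin{proof}
By \eqref{speeds}, both ratios are $1+O(\delta_0)$. So $\nu\sim\nu(t_0)$ on $I$, and a second use of \eqref{speeds} gives the first claim.

The function $h=\psi-\Phi_0$ solves
\[
(\partial_t^2+\LL)h=R(\Phi_0+h)-R(\Phi_0)-k^2r^{-2}F(t_0).
\]
Since $0\leq\Phi_0\leq Q_{\lambda(t_0)}$, we have $S_I(\Phi_0)\leq N(Q)$. Thus \eqref{step} follows from Lemma~\ref{L:stab}, \eqref{Fsize}, and \eqref{energy}.

The triangle inequality gives $\lambda N(\Phi)=N(Q)+o(1)$. On a full step we therefore have $S_I(\psi)=N(Q)+o(1)$ and $\int_Idt/\lambda=1+o(1)$. The final step contributes $O(1)$ to both quantities. Summing over the steps gives \eqref{S-lambda}.
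\end{proof}

\section{A modulated virial estimate}\label{S:virial}

We now prove the two inequalities behind \eqref{riccati-intro}.

\begin{proposition}\label{P:virial}
Let $0<\eta\leq\frac12$. If $\delta$ in \eqref{setting} is small enough in terms of $\eta$, then there is $b\in C^1(J)$ such that
\begin{gather}
\lambda b'\geq(1-\eta)\,8k^2\nu^k,\label{b1}\\
\eps+\frac{b^2}{2K(\nu)}\leq(1+\eta)\,8k\nu^k.\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
Let
\[
P=\partial_sQ_\lambda=k\sin Q_\lambda,\qquad \tilde P=P_s+P,\qquad V=k^2f'(Q_\lambda).
\]
Then
\[
P_{ss}=VP,\qquad V_s=k^2f''(Q_\lambda)P,\qquad \partial_t(P/\lambda)=-\lambda'\lambda^{-2}\tilde P.
\]
We also have $|P_s|\lesssim P\lesssim\min\{1,(\lambda/r)^k\}\leq\lambda/r$ and $|\tilde P|\lesssim(1+r/\lambda)^{-2}$. For $k=1$, the last bound uses $\tilde P=(1+\cos Q_\lambda)P$.

Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\ell\geq1$, set
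\[
\chi=\chi_0\bigl(\tfrac1\ell\log\tfrac r\lambda\bigr),\qquad\theta=\chi_0\bigl(\tfrac1\ell\log\tfrac r{\sqrt{\lambda\mu}}\bigr).
\]
The $s$-derivatives of these cutoffs are $O(1/\ell)$. We define $b=b_0+b_1$, where
\[
b_0=-\tfrac1\lambda\langle\psi_t,\theta P\rangle,\qquad b_1=-\tfrac1\lambda\langle\psi_t,\chi(g_s+g)\rangle.
\]
Since $\psi$ is regular, $b$ is $C^1$ and the integrations by parts below are valid. We repeatedly use that $\|\psi_t\|$, $\|g\|_H$, $|\lambda'|$, and $|\mu'|$ are $O(\nu^{k/2})$. We write $\Err$ for any quantity bounded by $(C\ell^{-1/2}+o(1))\nu^k$, where $C$ is independent of $\ell$ and the $o(1)$ is taken with $\ell$ fixed.

\emph{Step 1: the size of $b$.} Set
\begin{equation}\label{kappa}
\kappa=\lambda^{-2}\langle P,\theta P\rangle=\int_0^\infty\chi_0\bigl(\tfrac1\ell\log(r\sqrt\nu)\bigr)Q_s^2\,r\,dr.
\end{equation}
If $k\geq2$, then $\kappa\to\|Q_s\|^2=2\pi/\sin(\pi/k)$ as $\nu\to0$. If $k=1$, then $Q_s=2r/(1+r^2)$, so $\kappa=2|\log\nu|+O(\ell)$. In both cases $\kappa=(1+o(1))K(\nu)$. By Cauchy--Schwarz,
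\begin{equation}\label{b0size}
|b_0|\leq\sqrt\kappa\,\|\psi_t\|\qtq{and}|b_1|\lesssim e^{2\ell}\|\psi_t\|\|g\|_H\lesssim_\ell\nu^k.
\end{equation}
Hence $b^2/(2K(\nu))\leq\frac12\|\psi_t\|^2+o(\nu^k)$. For any fixed $\ell$, \eqref{b2} now follows from \eqref{energy} once $\delta$ is small.

\emph{Step 2: the derivative of $b_0$.} Let $D=-r^2\psi_{tt}$. The equation gives $D=-g_{ss}+k^2(f(\Phi+g)-f(\Phi))+k^2F$. Since $|f^{(j)}(\Phi)-f^{(j)}(Q_\lambda)|\lesssim\sin Q_\mu$ for $j=1,2$, Taylor's formula yields
\begin{equation}\label{D}
D=-g_{ss}+Vg+k^2F+\tfrac{k^2}2f''(Q_\lambda)g^2+O\bigl(|g|\sin Q_\mu+|g|^3\bigr).
\end{equation}
We have
\[
\lambda b_0'=\int D\,\theta P\,ds+\tfrac{\lambda'}\lambda\langle\psi_t,\theta\tilde P\rangle-\langle\psi_t,\theta_tP\rangle.
\]
Here $|\theta_t|\lesssim\nu^{k/2}\lambda^{-1}|\theta_s|$, and
\[
\|\theta_sP\|^2\lesssim\lambda^2\int\theta_s^2\,ds\lesssim\lambda^2/\ell.
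\]
So the last term in $\lambda b_0'$ is $\Err$. When $k=1$, this bound relies on the slow variation of $\theta$.

We now insert \eqref{D} into the integral. Because $P_{ss}=VP$,
\[
\Bigl|\int(-g_{ss}+Vg)\theta P\,ds\Bigr|=\Bigl|\int g(\theta_{ss}P+2\theta_sP_s)\,ds\Bigr|\lesssim\nu^{\frac k2}\int_{r\geq e^\ell\sqrt{\lambda\mu}}\bigl(\tfrac\lambda r\bigr)^k\,ds\lesssim e^{-\ell}\nu^k.
\]
By \eqref{product}, the remainder in \eqref{D} contributes $O(\nu^{3k/2}|\log\nu|)$. In the terms with $F$ and $g^2$ we may replace $\theta$ by $1$, since $\int(1-\theta)P\,ds\lesssim\nu^{k/2}$ and $|F|+g^2\lesssim\nu^k$. With \eqref{force}, we obtain
\begin{equation}\label{db0}
\lambda b_0'=8k^2\nu^k+\tfrac12\int V_sg^2\,ds+\tfrac{\lambda'}\lambda\langle\psi_t,\theta\tilde P\rangle+\Err.
\end{equation}

\emph{Step 3: the derivative of $b_1$.} The terms of $\lambda b_1'$ in which the derivative falls on $\chi/\lambda$ are $O_\ell(\nu^{3k/2})$. Thus
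\[
\lambda b_1'=\int D\,\chi(g_s+g)\,ds-\langle\psi_t,\chi(\partial_s+1)g_t\rangle+\Err.
\]
We insert \eqref{gt} into the second term. Integration by parts gives
\[
\langle\psi_t,\chi(\partial_s+1)\psi_t\rangle=-\tfrac12\langle\psi_t,\chi_s\psi_t\rangle=\Err.
\]
The contribution of $Q_\mu$ is $O(\nu^k\mu^{-1}\|\chi\|)=O_\ell(\nu^{k+1})$. What remains is $-\frac{\lambda'}\lambda\langle\psi_t,\chi\tilde P\rangle$.

On the support of $\chi$ we have $\sin Q_\mu\lesssim_\ell\nu^k$. By \eqref{D} and \eqref{Fsize}, $D$ differs there from $-g_{ss}+Vg$ by $O_\ell(\nu^k)$ in $L^2(ds)$. Integrating by parts, we find
\[
\int D\,\chi(g_s+g)\,ds=\int\chi(g_s^2+Vg^2)\,ds-\tfrac12\int\chi V_sg^2\,ds+\Err.
\]
The first integrand factorizes as
\[
g_s^2+Vg^2=(g_s-kg\cos Q_\lambda)^2+\partial_s(kg^2\cos Q_\lambda).
\]
So the first integral is at least $-C\nu^k/\ell$, and
\begin{equation}\label{db1}
\lambda b_1'\geq-\tfrac12\int\chi V_sg^2\,ds-\tfrac{\lambda'}\lambda\langle\psi_t,\chi\tilde P\rangle+\Err.
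\end{equation}

\emph{Step 4: conclusion.} Adding \eqref{db0} and \eqref{db1} gives
\[
\lambda b'\geq8k^2\nu^k+\tfrac12\int(1-\chi)V_sg^2\,ds+\tfrac{\lambda'}\lambda\langle\psi_t,(\theta-\chi)\tilde P\rangle+\Err.
\]
The functions $1-\chi$ and $\theta-\chi$ are supported in $\{r\geq e^\ell\lambda\}$. On this set $|V_s|\lesssim e^{-\ell}$, and the $L^2(r\,dr)$ norm of $\tilde P$ is $O(e^{-\ell}\lambda)$. Therefore $\lambda b'\geq8k^2\nu^k+\Err$. We obtain \eqref{b1} by choosing first $\ell$ large and then $\delta$ small.
\end{proof}

\begin{corollary}\label{C:sum}
Suppose $\delta$ is admissible in Proposition~\ref{P:virial} with $\eta=\frac12$. Then
\[
\int_J\nu^a\,\frac{dt}\lambda\lesssim_a1\ \text{ for every }a>\tfrac k2,\qtq{and}\max_J\mu\lesssim\min_J\mu.
\]
\end{corollary}

\begin{proof}
Since $\nu<1$, we may assume $a<k$. Choose $p\in(k-a,\frac k2)$. By \eqref{b2}, $|b|\lesssim_p\nu^p\leq1$. By \eqref{b1},
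\[
\nu^a/\lambda\lesssim b'\nu^{a-k}\lesssim_a b'|b|^{-(k-a)/p}.
\]
The exponent $(k-a)/p$ is less than one, so integration gives the first claim. The second follows because $|\mu'|/\mu\lesssim\nu^{k/2+1}/\lambda$.
\end{proof}

The lower bound in \eqref{law} requires a version of \eqref{speeds} with the sharp constant.

\begin{lemma}\label{L:xi}
There is a positive $\xi\in C^1(J)$ such that
\[
\xi=(1+o(1))K(\nu)\nu\qtq{and}\lambda\frac{|\xi'|}\xi\leq\frac{\|\psi_t\|+o(\nu^{k/2})}{\sqrt{K(\nu)}}.
\]
\end{lemma}

\begin{proof}
We use the notation of the proof of Proposition~\ref{P:virial}, with $\ell=1$. Set
\[
\zeta=\kappa\lambda-\tfrac1\lambda\langle g,\theta P\rangle,\qquad\xi=\zeta/\mu.
\]
Since $P\lesssim\lambda/r$,
\begin{equation}\label{PL1}
\int_{\operatorname{supp}\theta}P\,r\,dr\lesssim\lambda\sqrt{\lambda\mu}=\lambda^2\nu^{-\frac12}.
\end{equation}
Hence $|\zeta-\kappa\lambda|\lesssim\lambda\nu^{(k-1)/2}$. For every $k\geq1$ we have $\nu^{(k-1)/2}=o(\sqrt{K(\nu)})$. So $\zeta=(1+o(1))K(\nu)\lambda$, which is the first claim.

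When we differentiate $\zeta$ and use \eqref{gt}, the term $\kappa\lambda'$ cancels:
\[
\zeta'=b_0+\kappa'\lambda+\tfrac{\mu'}{\lambda\mu}\langle\partial_sQ_\mu,\theta P\rangle-\langle g,\partial_t(\theta P/\lambda)\rangle.
\]
Formula \eqref{kappa} gives $|\nu\partial_\nu\kappa|\lesssim\nu^{k-1}$, so $|\kappa'\lambda|\lesssim\nu^{3k/2-1}$. The third term is $O(\nu^{3k/2})$ by \eqref{product}. The fourth is $O(\nu^{k-1/2})$, by \eqref{PL1} and the bound $|\partial_t(\theta P/\lambda)|\lesssim\nu^{k/2}\lambda^{-2}P$. All three are $O(\nu^{k/2}\nu^{(k-1)/2})$. With \eqref{b0size}, we get
\[
|\zeta'|\leq\sqrt{K(\nu)}\,\bigl(\|\psi_t\|+o(\nu^{\frac k2})\bigr).
\]
The second claim follows, since $\lambda|\xi'|/\xi\leq\lambda|\zeta'|/\zeta+\nu|\mu'|$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:below} and Lemma~\ref{L:stab}, any solution with energy below $4k$ is a limit of regular solutions in $L^\infty_t\HH(\R)\cap X(\R)$. The energies converge as well. So it suffices to prove the estimates below for regular solutions, at the cost of replacing $\eps$ by $(1-o(1))\eps$. Throughout, $E(\vec\psi)\leq4k-\eps$ and $\eps$ is small.

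\emph{Step 1: the upper bound.} Fix $\eta\in(0,\frac12]$. Choose $\delta$ so that Proposition~\ref{P:virial} applies and $|\omega|\leq\eta$ in \eqref{S-lambda}. Let $J$ be the interval given by Proposition~\ref{P:one}.

By \eqref{b2}, $16k\nu^k\geq\eps$ on $J$. Hence $K(\nu)\leq\bar K:=K(\eps/16)$. Put $z=b/\sqrt{2\bar K\eps}$. Then \eqref{b1} and \eqref{b2} give
\begin{equation}\label{riccati}
\lambda b'\geq\frac{1-\eta}{1+\eta}\,k\eps\,\bigl(1+\max\{\gamma,z^2\}\bigr)
\end{equation}
with $\gamma=0$. For use in Step 3, we note that \eqref{riccati} also holds for a given $\gamma>0$ if $8k\nu^k\geq(1+\gamma)\eps$ throughout $J$. Integrating \eqref{riccati}, we obtain
\[
\int_J\frac{dt}\lambda\leq\frac{1+\eta}{1-\eta}\,\frac{\pi_\gamma}k\sqrt{\frac{2\bar K}\eps},\qtq{where}\pi_\gamma=\int_\R\frac{dz}{1+\max\{\gamma,z^2\}}.
\]
By \eqref{S-lambda} and Proposition~\ref{P:one},
\begin{equation}\label{upper}
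S_\R(\psi)\leq\frac{(1+\eta)^2}{1-\eta}\,\frac{\pi_\gamma N(Q)}k\sqrt{\frac{2\bar K}\eps}+C_\eta.
\end{equation}
We have $\pi_0=\pi$ and $\bar K/K(\eps)\to1$. Sending $\eps\to0$ and then $\eta\to0$ proves the upper bound in \eqref{law}.

\emph{Step 2: the lower bound.} Consider a sequence of solutions satisfying \eqref{extremal}. We take $t_n=0$ and $\iota_n=1$, and we drop the index $n$. In this step, $o(1)$ refers to $n\to\infty$. By \eqref{compare},
\[
8k\nu(0)^k=(1+o(1))\eps.
\]

There is a first time $T>0$ at which $\dd(\vec\psi(T))=\delta_0$. Indeed, otherwise \eqref{speeds} would give $\lambda(t)\leq\lambda(0)+Ct$ for all $t>0$. Then \eqref{S-lambda} would give $S_\R(\psi)=\infty$, contrary to Theorem~\ref{T:below}. By \eqref{energy}, $\nu(T)\gtrsim1$.

Fix $A>1$. For large $n$ there is a first time $T_A\in(0,T)$ at which $8k\nu^k=A\eps$. On $[0,T_A]$ we have $\nu^k\sim_A\eps$ by \eqref{energy}, and so $K(\nu)=(1+o(1))K(\eps)$. Let $\xi$ be as in Lemma~\ref{L:xi}, and put $y=(\xi/\xi(0))^k$. Uniformly on $[0,T_A]$,
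\[
y=8k\nu^k/\eps+o(1)\qtq{and}\|\psi_t\|^2\leq2\eps\,(y-1+o(1)),
\]
where the second bound comes from \eqref{energy}. Lemma~\ref{L:xi} now yields
\[
\lambda|y'|\leq k\sqrt{\frac{2\eps}{K(\eps)}}\;y\,\bigl(\sqrt{(y-1)_+}+\alpha_n\bigr)
\]
for some positive numbers $\alpha_n\to0$. Since $y(0)=1$ and $y(T_A)=A+o(1)$,
\[
\int_0^{T_A}\frac{dt}\lambda\geq\frac1k\sqrt{\frac{K(\eps)}{2\eps}}\Bigl(\int_1^A\frac{dy}{y\sqrt{y-1}}-o(1)\Bigr).
\]

The same bound holds backward in time, and the integral over $[1,A]$ tends to $\pi$ as $A\to\infty$. We apply \eqref{S-lambda} on the two time intervals, on which $\sup\nu\to0$. This gives
\[
S_\R(\psi)\geq(1-o(1))\frac{\pi N(Q)}k\sqrt{\frac{2K(\eps)}\eps}.
\]

By \eqref{Einter} and continuity, for every small $\eps$ there is $\nu_\eps$ such that
\begin{equation}\label{special}
E(\Phi_{\nu_\eps,1},0)=4k-\eps\qtq{and}8k\nu_\eps^k=(1+o(1))\eps.
\end{equation}
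The solutions with these data satisfy \eqref{extremal}. This completes the proof of \eqref{law}. It also shows that \eqref{extremal} implies $S_\R(\psi_n)/\mathcal I(\eps_n)\to1$.

\emph{Step 3: necessity of \eqref{extremal}.} Suppose that $S_\R(\psi_n)/\mathcal I(\eps_n)\to1$, and let $\gamma\in(0,1)$. Since $\pi_\gamma<\pi$, we can choose $\eta$ with $(1+\eta)^2\pi_\gamma<(1-\eta)\pi$. By \eqref{law}, inequality \eqref{upper} then fails for large $n$. So the collision interval of $\psi_n$ contains a time at which $8k\nu^k<(1+\gamma)\eps_n$. At that time, \eqref{energy} gives
\[
8k\nu^k\geq(1-o(1))\eps_n\qtq{and}\|\partial_t\psi_n\|^2+\|g\|_H^2\lesssim(\gamma+o(1))\eps_n.
\]
Letting $\gamma$ tend to zero slowly with $n$, we obtain \eqref{extremal}.
\end{proof}

\section{Proof of the regularity bound}\label{S:reg}

Let $\psi$ be a regular solution with $E(\vec\psi)\leq4k-\eps$. Set
\[
\phi=\psi_t,\qquad Y(t)=\|\vec\phi(t)\|_\HH,\qquad G(t)=Y(t)+N(\psi(t)).
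\]
We first compare these quantities with the $\HH^2$ norm.

\begin{lemma}\label{L:G}
We have $G(t)\sim\|\vec\psi(t)\|_{\HH^2}$. If $I$ is an interval with $S_I(\psi)\leq M$, then $G(t)\lesssim_MG(t')$ for all $t,t'\in I$. Under \eqref{setting}, we have $G\sim Y+\lambda^{-1}$ on $J$.
\end{lemma}

\begin{proof}
For $v\in H$ with $\LL v\in L^2$, put $u=e^{ik\vartheta}v$. Then $|v|/r\leq|\nabla u|$. The Gagliardo--Nirenberg inequality $\|\nabla u\|_{L^4}^2\lesssim\|u\|_{L^\infty}\|\Delta u\|_{L^2}$ on $\R^2$ gives
\begin{equation}\label{GN}
N(v)\lesssim\|v\|_{L^\infty}\|\nabla u\|_{L^4}^2\lesssim\|v\|_{L^\infty}^2\|\LL v\|.
\end{equation}
The first claim follows, because $|\psi|<\pi$, $\LL\psi=R(\psi)-\phi_t$, and $\|R(\psi)\|\lesssim N(\psi)$.

For the second claim, apply Lemma~\ref{L:stab} to \eqref{linearized}. This gives $\sup_IY+\|\phi\|_{X(I)}\lesssim_MY(t')$. By H\"older's inequality, we also have
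\[
|N(\psi(t))-N(\psi(t'))|\leq3\|\psi\|_{X(I)}^2\|\phi\|_{X(I)}\lesssim_MY(t').
\]

For the third claim, note that $\LL Q_\lambda=R(Q_\lambda)$, so $\|\LL\Phi\|\lesssim\lambda^{-1}$. By \eqref{GN} and \eqref{energy}, $N(g)\lesssim\nu^k(G+\lambda^{-1})$. Since $N(\Phi)\sim\lambda^{-1}$, the triangle inequality gives
\[
N(\psi)\lesssim\lambda^{-1}+\nu^kG\qtq{and}\lambda^{-1}\lesssim G+\nu^k\lambda^{-1}.
\]
The terms with $\nu^k$ are absorbed when $\delta_0$ is small.
\end{proof}

From now on we fix a $\delta$ that is admissible in Corollary~\ref{C:sum}. Let $\sigma=k$ if $k\geq2$, and $\sigma=\frac7{10}$ if $k=1$. In both cases $\sigma>\frac k2$.

\begin{proposition}\label{P:H2}
Assume \eqref{setting}, and let $B=\sup_J\nu^{k/2}/\lambda$. For all $t,t'\in J$,
\[
Y(t)\lesssim Y(t')+B+\int_J\frac{\nu^\sigma}{\lambda^2}\,d\tau.
\]
\end{proposition}

\begin{proof}
By \eqref{linearized}, the linearized energy
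\[
\mathcal E=Y^2-2k^2\int\sin^2\psi\;\phi^2\,ds\qtq{satisfies}\mathcal E'=-2k^2\int\sin2\psi\;\phi^3\,ds.
\]
We have $\sin^2\psi\lesssim(r/\lambda)^2+\nu^k$ and $\|\phi\|^2\lesssim\nu^k$. Therefore
\[
\tfrac12Y^2-CB^2\leq\mathcal E\leq Y^2.
\]
For a suitable constant $C_0$, the function $W=(\mathcal E+C_0B^2)^{1/2}$ thus satisfies $W\sim Y+B$.

Let $I=[t_0,t_1]$ be a step. Through \eqref{increment}, the symbols $\lambda$, $\nu$, and $Y$ denote the values at $t_0$. By \eqref{step} and Lemma~\ref{L:stab},
\[
\|\vec\phi\|_{L^\infty_t\HH(I)}+\|\phi\|_{X(I)}\lesssim Y.
\]
We also have $\|\phi\|\lesssim\nu^{k/2}$ on $I$. These bounds give two estimates for cubic terms:
\begin{align}
\int_I\!\int|v|\,|\phi|^3\,ds\,dt&\leq\|\phi\|_{L^\infty_tL^2}\|v\|_{X(I)}\|\phi\|_{X(I)}^2\lesssim\nu^{\frac k2}\|v\|_{X(I)}Y^2,\label{cubic1}\\
\int_I\!\int\bigl(\tfrac r\lambda\bigr)^2|\phi|^3\,ds\,dt&\leq\lambda^{-1}\|\phi\|_{L^\infty_tL^2}^2\|\phi\|_{L^\infty_{t,r}}\lesssim\nu^k\lambda^{-1}Y.\label{cubic2}
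\end{align}
The first of these uses \eqref{holder}.

Now $|\sin2\psi|\leq2|\psi-\Phi_0|+2\Phi_0$. By \eqref{step} and \eqref{cubic1}, the term $|\psi-\Phi_0|$ contributes $O(\nu^kY^2)$ to the variation of $\mathcal E$ on $I$. If $k\geq2$, then $\Phi_0\lesssim(r/\lambda)^2$, and we apply \eqref{cubic2}. If $k=1$, we take $\rho=\nu^{3/10}$ and write
\[
\Phi_0\lesssim\tfrac r\lambda\mathbf 1_{\{r\leq\rho\lambda\}}+\rho^{-1}\bigl(\tfrac r\lambda\bigr)^2.
\]
The first summand has $X(I)$ norm $O(\rho^{2/3})$. By \eqref{cubic1} and \eqref{cubic2}, the two summands contribute $O(\nu^{7/10}Y^2)$ and $O(\nu^{7/10}\lambda^{-1}Y)$.

In all cases, $|\mathcal E(t_1)-\mathcal E(t_0)|\lesssim\nu^\sigma(Y^2+\lambda^{-1}Y)$. Dividing by $W(t_0)+W(t_1)\gtrsim Y$, we obtain
\begin{equation}\label{increment}
W(t_1)\leq(1+C\nu^\sigma)W(t_0)+C\nu^\sigma\lambda^{-1}.
\end{equation}

By time reversal we may assume $t'<t$. Divide $[t',t]$ into steps with left endpoints $\tau_j$, all full except the last. By Lemma~\ref{L:step} and Corollary~\ref{C:sum},
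\[
\sum_j\nu(\tau_j)^\sigma\lesssim1+\int_J\nu^\sigma\frac{d\tau}\lambda\lesssim1\qtq{and}\sum_j\frac{\nu(\tau_j)^\sigma}{\lambda(\tau_j)}\lesssim B+\int_J\frac{\nu^\sigma}{\lambda^2}\,d\tau.
\]
Iterating \eqref{increment} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
We begin with the upper bound. Let $J$ be the interval from Proposition~\ref{P:one}. On the closure of each component of $\R\setminus J$, Lemma~\ref{L:G} shows that $G$ changes by a bounded factor.

Now let $t,t'\in J$, and put $\lambda_*=\min_J\lambda$. By Corollary~\ref{C:sum}, the last two terms in Proposition~\ref{P:H2} are $O(\lambda_*^{-1})$. Lemma~\ref{L:G} then gives
\[
G(t)\lesssim G(t')+\lambda_*^{-1}.
\]
By \eqref{energy} and Corollary~\ref{C:sum},
\[
\lambda_*\gtrsim\eps^{\frac1k}\min_J\mu\gtrsim\eps^{\frac1k}\mu(t')\geq\eps^{\frac1k}\lambda(t').
\]
Since $\lambda(t')^{-1}\lesssim G(t')$, we conclude that $G(t)\lesssim\eps^{-1/k}G(t')$. Combining the bounds on these at most three intervals gives $\mathcal A(\eps)\lesssim\eps^{-1/k}$.

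For the lower bounds, let $k\geq2$. Since $\mathcal A\geq1$, we may assume that $\eps$ is small. Let $\psi$ be the regular solution with the data $(\Phi_{\nu_\eps,1},0)$ from \eqref{special}. By Lemma~\ref{L:G} and \eqref{Fsize},
\[
G(0)\gtrsim\nu_\eps^{-1}\sim\eps^{-\frac1k}\qtq{and}Y(0)=k^2\|r^{-2}F\|\lesssim1.
\]
As in Step 2 of Section~\ref{S:proof}, there is a first time $T>0$ at which $\dd(\vec\psi(T))=\delta$. On $J=[0,T]$, Corollary~\ref{C:sum} gives $\mu\sim1$, and so $\lambda\sim\nu$. It follows that $\lambda(T)\sim1$ and $B\lesssim1$. Proposition~\ref{P:H2} and Lemma~\ref{L:G} yield
\[
G(T)\lesssim1+\int_0^T\nu^{k-1}\,\frac{dt}\lambda.
\]
If $k\geq3$, then $k-1>\frac k2$, and the integral is $O(1)$ by Corollary~\ref{C:sum}. If $k=2$, then \eqref{b1} and \eqref{b2} give
\[
\int_0^T\nu\,\frac{dt}\lambda\lesssim\int_0^T\frac{b'}\nu\,dt\lesssim\int_{|b|\lesssim1}\frac{db}{\sqrt{\eps+b^2}}\lesssim|\log\eps|.
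\]
Both lower bounds now follow from $\mathcal A(\eps)\gtrsim G(0)/G(T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121} (1999), 131--175.

\bibitem{CKLS} R. C\^ote, C. E. Kenig, A. Lawrie, and W. Schlag, \emph{Characterization of large energy solutions of the equivariant wave map problem: I}, Amer. J. Math. \textbf{137} (2015), 139--207.

\bibitem{CKM} R. C\^ote, C. E. Kenig, and F. Merle, \emph{Scattering below critical energy for the radial 4D Yang--Mills equation and for the 2D corotational wave map system}, Comm. Math. Phys. \textbf{284} (2008), 203--225.

\bibitem{DKMM} T. Duyckaerts, C. E. Kenig, Y. Martel, and F. Merle, \emph{Soliton resolution for critical co-rotational wave maps and radial cubic wave equation}, Comm. Math. Phys. \textbf{391} (2022), 779--871.

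\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation}, Indiana Univ. Math. J. \textbf{58} (2009), 1971--2001.

\bibitem{Je} J. Jendrej, \emph{Construction of two-bubble solutions for energy-critical wave equations}, Amer. J. Math. \textbf{141} (2019), 55--118.

\bibitem{JL1} J. Jendrej and A. Lawrie, \emph{Two-bubble dynamics for threshold solutions to the wave maps equation}, Invent. Math. \textbf{213} (2018), 1249--1325.

\bibitem{JL2} J. Jendrej and A. Lawrie, \emph{Soliton resolution for energy-critical wave maps in the equivariant case}, J. Amer. Math. Soc. \textbf{38} (2025), 783--875.

\bibitem{LO} A. Lawrie and S.-J. Oh, \emph{A refined threshold theorem for $(1+2)$-dimensional wave maps into surfaces}, Comm. Math. Phys. \textbf{342} (2016), 989--999.

\bibitem{MRS} F. Merle, P. Rapha\"el, and J. Szeftel, \emph{The instability of Bourgain--Wang solutions for the $L^2$ critical NLS}, Amer. J. Math. \textbf{135} (2013), 967--1017.

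\bibitem{PST} F. Planchon, J. G. Stalker, and A. S. Tahvildar-Zadeh, \emph{$L^p$ estimates for the wave equation with the inverse-square potential}, Discrete Contin. Dyn. Syst. \textbf{9} (2003), 427--442.

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. \textbf{24} (2011), 471--546.

\bibitem{Ro} C. Rodriguez, \emph{Threshold dynamics for corotational wave maps}, Anal. PDE \textbf{14} (2021), 2123--2161.

\bibitem{ST} J. Sterbenz and D. Tataru, \emph{Regularity of wave-maps in dimension $2+1$}, Comm. Math. Phys. \textbf{298} (2010), 231--264.

\end{thebibliography}
\end{document}
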